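\documentclass[preprint,english,12pt]{revtex4-1}
\usepackage{babel,amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\newcommand{\En}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\er}{\mathbf{e}_{\rho}}
\newcommand{\Tren}[1]{\langle T_{#1}^{#1}\rangle_{ren}}

\begin{document}

\title{Exact quantum stress tensor of the massive vector field in the space-time of a pointlike global monopole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The renormalized vacuum stress tensor of a massive vector field around a pointlike global monopole is obtained exactly, for all values of the mass, the distance and the solid angle deficit. Its Schwinger-DeWitt expansion, of which only the leading term was known, is given in closed form to all orders and is shown to diverge. The leading term violates all the pointwise energy conditions at every distance. The exact tensor violates them close to the monopole and far from it, but not everywhere. For every deficit there is a shell in which the null, weak and strong conditions hold, and for small deficits, including those of Grand Unified theories, there is a shell in which the dominant condition holds as well.
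\end{abstract}
\maketitle

\section{Introduction}

When a global symmetry is broken during the cooling of the early universe, topological defects can be left behind \cite{kibble,vilenkin}. The defects produced by the breaking of O(3) to U(1) are the global monopoles. Barriola and Vilenkin \cite{barriola} showed that, if the size and the mass of the core are neglected, their gravitational field is
\begin{equation}
ds^2=-\alpha^2dt^2+\frac{dr^2}{\alpha^2}+r^2d\Omega^2=-d\tau^2+d\rho^2+\alpha^2\rho^2d\Omega^2 ,
\label{metric}
\end{equation}
with $\tau=\alpha t$, $\rho=r/\alpha$ and $0<\alpha<1$. Space is thus a cone over a sphere of radius $\alpha$. A typical Grand Unified theory gives $1-\alpha^2\sim10^{-5}$. We use units $G=c=\hbar=1$.

This cone is curved, and it polarizes the vacuum of quantum fields. The effect is measured by the renormalized stress tensor $\langle T_\mu^\nu\rangle_{ren}$ \cite{birrell}. Massless scalar and spinor fields were studied in \cite{hiscock,mazzitelli,bezerra1}, and mode sums for the scalar field around a monopole with a finite core in \cite{bezerra2}. Massive fields were treated by Fern\'andez Piedra with the Schwinger-DeWitt expansion in inverse powers of the mass $m$. He found $\langle\phi^2\rangle$ for a scalar field up to the Hadamard-DeWitt coefficient $[a_5]$ \cite{fp1}, and the leading stress tensors for spins $0$ and $1/2$ \cite{fp2}. For the vector field his result is \cite{fpvector}
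\begin{equation}
\Tren{t}\simeq\Tren{r}\simeq-\frac12\Tren{\theta}\simeq\frac{(1-\alpha^2)(4+25\alpha^2+25\alpha^4)}{3360\pi^2m^2r^6}.
\label{leading}
\end{equation}
From (\ref{leading}) it was concluded that all the pointwise energy conditions are violated at all distances, and the higher orders were left as an open problem. The recent study of the backreaction \cite{fpback} also rests on (\ref{leading}), and we know of no result for the vector field that goes beyond it.

In this paper we determine the stress tensor without expanding in the mass or in the deficit. We show that the three polarizations of the field combine into a differential expression in one explicit function, the diagonal of the scalar heat kernel. This gives the exact formulae (\ref{Tt})--(\ref{Tth}), and from them every order of the Schwinger-DeWitt series, Eqs.~(\ref{fn}) and (\ref{series}). We then prove that the conclusion drawn from (\ref{leading}) does not hold for the exact tensor, renormalized in the same way. For every $\alpha$ the null, weak and strong energy conditions are satisfied around $r=\alpha^2/(\sqrt6\,m)$. For $1-\alpha^2\le10^{-3}$ these three and the dominant condition are satisfied around $r=\sqrt{2/5}\,\alpha/m$.

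The separation of variables for forms on a cone, and the use of the Mellin transform of its heat kernel, are due to Cheeger \cite{cheeger}. Heat coefficients of cones were expressed through the zeta function of the base in \cite{cheeger,bkd}. We rely on both ideas.

\section{The renormalized stress tensor}

The neutral vector field of mass $m>0$ has the action
\begin{equation}
S=-\int d^4x\sqrt{-g}\left(\frac14F_{\mu\nu}F^{\mu\nu}+\frac12m^2A_\mu A^\mu\right).
\end{equation}
We consider its static vacuum, with the modes that are regular at the apex, and pass to Euclidean time. The one-loop effective action is that of a minimal vector operator minus that of a minimally coupled scalar \cite{barvinsky,fpvector},
\begin{equation}
W=-\frac12\int_0^\infty\frac{ds}{s}\,e^{-m^2s}\left(\mathrm{Tr}\,e^{-s\Delta_1}-\mathrm{Tr}\,e^{-s\Delta_0}\right),
\label{W}
\end{equation}
where $\Delta_p$ is the Hodge Laplacian on $p$-forms. The gradient modes cancel the scalar trace, and only the divergence-free eigenfields, $\Delta_1A=\Lambda A$, remain. Since $\Lambda$ is a stationary value of $\int\frac12F^2/\int A^2$, a change of the metric gives $\delta\Lambda=\int\sqrt g\,t_{ab}\,\delta g^{ab}$ for a normalized mode, with
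\begin{equation}
t_{ab}=F_{ac}F_b{}^c-\Lambda A_aA_b-g_{ab}\left(\frac14F^2-\frac12\Lambda A^2\right).
\label{tab}
\end{equation}
Put $\cT_a^b(s)=32\pi^2s^3\sum e^{-s\Lambda}t_a^b$, summed over these modes. For small $s$ one has $\cT\sim\sum_{n\ge0}\cT^{(n)}s^n$, where $\cT^{(n)}$ comes from the variation of the $n$-th Hadamard-DeWitt coefficient. As in \cite{fpvector}, the terms $n=0,1,2$ are absorbed in the gravitational action, so that
\begin{equation}
\langle T_a^b\rangle_{ren}=\frac1{32\pi^2}\int_0^\infty\frac{ds}{s^3}\,e^{-m^2s}\left(\cT-\cT^{(0)}-\cT^{(1)}s-\cT^{(2)}s^2\right)_a^b .
\label{def}
\end{equation}
The approximation (\ref{leading}) replaces the bracket by $\cT^{(3)}s^3$. We shall keep all of it. Throughout we write
\begin{equation}
\kappa=\frac1{\alpha^2},\quad\delta=\kappa-1,\quad x=m^2\rho^2,\quad y=\frac{s}{\rho^2},\quad\Theta=x\partial_x,\quad D=y\partial_y .
\end{equation}

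Let $Y$ be a real normalized harmonic on the sphere of radius $\alpha$. Its eigenvalue is $\lambda=\kappa L$, with $L=l(l+1)$. Define $a\ge0$ by $a(a+1)=\lambda$, and let
\begin{equation}
\nu=a+\tfrac12=\sqrt{\lambda+\tfrac14},\qquad u=\sqrt{k\rho}\,J_\nu(k\rho),\qquad u''=\left(\frac{\lambda}{\rho^2}-k^2\right)u .
\end{equation}
The scalar modes on the cone are $\phi=uY/\rho$. Let $\bV=\hat\nabla Y/\sqrt\lambda$, where $\hat\nabla$ is the gradient on the sphere. In an orthonormal frame, the analogues of Hansen's vector waves \cite{hansen} are $\bL=\nabla\phi/k$, $\bM$ and $\bN=\nabla\times\bM/k$:
\begin{align}
k\rho\,\bL&=\left(u'-\frac u\rho\right)Y\er+\frac{\sqrt\lambda\,u}{\rho}\bV,&&l\ge0,\nonumber\\
\rho\,\bM=u\,\bV\times\er,\qquad k\rho\,\bN&=\frac{\sqrt\lambda\,u}{\rho}Y\er+u'\bV,&&l\ge1 .
\label{modes}
\end{align}
They have eigenvalue $k^2$, and $\nabla\times\bN=k\bM$. By the Bessel recurrences, $\sqrt a\,\bL+\sqrt{a+1}\,\bN$ and $\sqrt{a+1}\,\bL-\sqrt a\,\bN$ are $\sqrt{(2a+1)k/\rho}\,J_{\nu\mp1}(k\rho)$ times two orthonormal combinations of $Y\er$ and $\bV$. Hankel's inversion theorem therefore shows that the modes (\ref{modes}) are complete and normalized to $\delta(k-k')$.

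The divergence-free modes in four dimensions have $\Lambda=\omega^2+k^2$, and are $e^{i\omega\tau}/\sqrt{2\pi}$ times $\bM$, $\bN$ or $(\omega\bL-ik\phi\,d\tau)/\sqrt\Lambda$. For the last one $F_{ij}=0$ and $F_{\tau i}$ has amplitude $i\sqrt\Lambda\,L_i$. We insert the three in (\ref{tab}), with one factor conjugated, and add the results. Using $\nabla^2\phi^2=2k^2(\bL^2-\phi^2)$ we find, with measure $d\omega/2\pi$,
\begin{align}
t_\tau^\tau&=\omega^2\left(\bL^2+\bM^2+\bN^2\right)+\tfrac14\nabla^2\phi^2,\nonumber\\
t_\rho^\rho&=k^2\left(\bM^2+\bN^2-2N_\rho^2\right)+\tfrac12k^2\left(2L_\rho^2-\bL^2+\phi^2\right),\label{tmodes}\\
t_\rho^\rho+t_\theta^\theta+t_\varphi^\varphi&=k^2\left(\bL^2+\bM^2+\bN^2\right)-\tfrac34\nabla^2\phi^2 .\nonumber
\end{align}
By symmetry the summed tensor is diagonal, with equal angular components. The integral over $\omega$ gives a factor $(4\pi s)^{-1/2}$ and replaces $\omega^2$ by $1/2s$. The sum over the harmonics of degree $l$ replaces $Y^2$ and $\bV^2$ by $\kappa(2l+1)/4\pi$. We denote the remaining operations by
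\begin{equation}
[g]=\frac{\kappa}{4\pi}\sum_{l=0}^\infty(2l+1)\int_0^\infty dk\,e^{-sk^2}g .
\end{equation}
Weber's integral \cite{dlmf} gives $U\equiv[u^2]=\rho^2(4\pi s)^{-3/2}f(y)$, where
\begin{equation}
f(y)=\kappa\sqrt{\pi y}\;e^{-1/2y}\sum_{l=0}^\infty(2l+1)\,I_{\sqrt{\kappa l(l+1)+1/4}}\left(\frac1{2y}\right).
\label{f}
\end{equation}
This is the diagonal of the scalar heat kernel divided by its flat value, so $f=1$ when $\kappa=1$.

All the sums in (\ref{tmodes}) reduce to $f$. Let $Q=k^2u^2+u'^2-\lambda u^2/\rho^2$. The radial equation implies $(\rho Q)'=\frac12(u^2)''+2k^2u^2$. As $u$ depends only on $k\rho$, an integration by parts in $k$ gives $2s[k^2u^2]=(\rho U)'$. Hence
\begin{equation}
\rho\,[Q]=\frac12U'+\frac{\rho U}{s},
\label{Q}
\end{equation}
with no constant of integration, because for each $l$ all three terms vanish at $\rho=0$. Omitting the angular factor, (\ref{modes}) and (\ref{tmodes}) give
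\begin{align}
\rho^2t_\rho^\rho&=\frac32Q-\frac{(u^2)'}{2\rho}+\frac{u^2}{2\rho^2}-\frac{2k^2}{\pi}\delta_{l0},\label{r1}\\
\rho^2\left(\bL^2+\bM^2+\bN^2\right)&=3u^2+\frac{(k\partial_k-1)^2u^2}{k^2\rho^2}-\frac2\pi\delta_{l0}.\label{r2}
\end{align}
The last terms account for the absence of $\bM$ and $\bN$ at $l=0$, where $Q=2k^2/\pi$. For $g=(k\partial_k-1)u^2=(\rho\partial_\rho-1)u^2$, another integration by parts gives $[k^{-2}(k\partial_k-1)g]=[\partial_k(g/k)]=2s[g]$. Thus $\bL^2+\bM^2+\bN^2$ sums to $(4\pi s)^{-3/2}v$, with
\begin{equation}
v=3f+2y(1-2D)f-2\kappa y .
\end{equation}
An extra factor $k^2$ acts as $-\partial_s$, and $s\nabla^2f=2yD(2D-1)f$. With (\ref{Q}) and (\ref{r1}), the three lines of (\ref{tmodes}) become
\begin{align}
\cT_\tau^\tau&=v+yD(2D-1)f=3f+y(2D-1)(D-2)f-2\kappa y,\nonumber\\
\cT_\rho^\rho&=3f+y(2-D)f-2\kappa y,\label{kernels}\\
\cT_\rho^\rho+2\cT_\theta^\theta&=(3-2D)v-3yD(2D-1)f=(3-2D)\cT_\rho^\rho .\nonumber
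\end{align}

Away from the apex the heat kernel has its usual local expansion \cite{cheeger}, which may be differentiated. Hence $f\sim1+\sum_{n\ge1}f_ny^n$ as $y\to0$. We find below that $f_1=\delta/3$ and $f_2=(\kappa^2-1)/15$. Define
\begin{equation}
\Phi(x)=\int_0^\infty\frac{dy}{y^2}e^{-xy}\left(f-1-f_1y\right),\qquad
\Psi(x)=\int_0^\infty\frac{dy}{y^3}e^{-xy}\left(f-1-f_1y-f_2y^2\right).
\label{PhiPsi}
\end{equation}
Here $\Phi=16\pi^2\rho^2\langle\phi^2\rangle_{ren}$ for a minimally coupled scalar of mass $m$, and
\begin{equation}
\Theta\Psi=f_2-x\Phi .
\label{link}
\end{equation}
The subtraction in (\ref{def}) removes the terms $-2\kappa y$. On integrating by parts, $D$ becomes $1-\Theta$ in an integral of the type $\Phi$, and $2-\Theta$ in one of the type $\Psi$. We arrive at the exact result, valid for all $m>0$, $r>0$ and $0<\alpha<1$:
\begin{align}
\Tren{t}&=\frac{\alpha^4}{32\pi^2r^4}\left\{3\Psi+(2\Theta-1)(\Theta+1)\Phi\right\},\label{Tt}\\
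\Tren{r}&=\frac{\alpha^4}{32\pi^2r^4}\left\{3\Psi+(\Theta+1)\Phi\right\},\label{Tr}\\
\Tren{\theta}=\Tren{\varphi}&=\frac{\alpha^4}{32\pi^2r^4}(\Theta-1)\left\{3\Psi+(\Theta+1)\Phi\right\},\label{Tth}
\end{align}
evaluated at $x=m^2r^2/\alpha^2$. The conservation law $\partial_r(r^2\Tren{r})=2r\Tren{\theta}$, which was not used in the derivation, is satisfied.

\section{The Schwinger-DeWitt expansion to all orders}

To find the coefficients $f_n$ we take the Mellin transform of (\ref{f}). We use
\[
\int_0^\infty z^{c-1}e^{-z}I_\nu(z)\,dz=\frac{\Gamma(\nu+c)\Gamma(\frac12-c)}{2^c\sqrt\pi\,\Gamma(\nu+1-c)}
\]
for $l\ge1$. The term $l=0$ of $f$ is $\kappa y(1-e^{-1/y})$, and is transformed together with its limit $\kappa$. For $-1<\mathrm{Re}\,w<0$ we get
\begin{gather}
\tilde f(w)\equiv\int_0^\infty\frac{dy}{y^{w+1}}(f-\kappa)=\Gamma(1-w)Z(w),\nonumber\\
Z(w)=\kappa\sum_{l=0}^\infty(2l+1)G_w,\qquad G_w=\frac{\Gamma(a+w)}{\Gamma(a+2-w)} .
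\label{mellin}
\end{gather}
Note that $Z\equiv0$ when $\kappa=1$. Subtracting terms of the expansion of $f$ on $0<y<1$ continues $\tilde f$ to $\mathrm{Re}\,w>-1$. It is bounded in vertical strips away from its poles, and its residue at $w=n\ge1$ is $-f_n$. Therefore $f_n=(-1)^{n-1}Z(n)/(n-1)!$.

The two arguments in $G_w$ are symmetric about $\nu+\frac12$, so Stirling's series for $\nu^{2-2w}G_w$ contains only even powers of $1/\nu$. Thus $G_w\sim\sum_{j\ge0}e_j(w)\lambda^{w-1-j}$, locally uniformly in $w$, with polynomials $e_j$ that do not depend on $\kappa$. It follows that
\begin{equation}
Z(w)=\frac{\kappa\,\Gamma(w)}{\Gamma(2-w)}+\sum_{j=0}^{J}e_j(w)\,\kappa^{w-j}\zeta(j+1-w)+Z_J(w),\qquad\zeta(z)=\sum_{l\ge1}\frac{2l+1}{L^{z}},
\label{cont}
\end{equation}
where the sum $Z_J$ of the remainders is holomorphic for $-1<\mathrm{Re}\,w<J+1$. The zeta function of the unit sphere has a single pole, and
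\begin{equation}
\zeta(1-\epsilon)=-\frac1\epsilon+2\gamma-1+O(\epsilon),\qquad\zeta(-j)+\delta_{j0}=(-1)^jj!\,c_{j+1}.
\label{zeta}
\end{equation}
Here $\gamma$ is Euler's constant, and $c_n$ are the heat coefficients of the sphere \cite{mulholland}. In terms of Bernoulli polynomials,
\begin{equation}
c_n=\sum_{j=0}^n\frac{|B_{2j}(\frac12)|}{4^{n-j}j!\,(n-j)!},\qquad c_1,\dots,c_5=\frac13,\ \frac1{15},\ \frac4{315},\ \frac1{315},\ \frac4{3465}.
\end{equation}

At $w=n$ the function $G_n=\prod_{i=0}^{n-2}\left(\lambda-i(i+1)\right)$ is a polynomial in $\lambda$. Taking $J=n$ we have $Z_n(n)=0$ and $e_n(n)=0$. The term $j=n$ of (\ref{cont}) then tends to $-e_n'(n)$. This constant does not depend on $\kappa$, so it is fixed by $Z=0$ at $\kappa=1$. The other terms are given by (\ref{zeta}), and we obtain
\begin{equation}
f_n=\frac1{(n-1)!}\sum_{j=0}^{n-1}b_{nj}\,j!\,c_{j+1}\left(\kappa^{j+1}-1\right),\qquad\sum_jb_{nj}z^j=\prod_{i=0}^{n-2}\left(z+i(i+1)\right).
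\label{fn}
\end{equation}
This gives the values of $f_1$ and $f_2$ quoted above, and
\begin{gather}
f_3=\frac{\delta(4\kappa^2+25\kappa+25)}{315},\qquad f_4=\frac{\delta(3\kappa^3+35\kappa^2+161\kappa+161)}{945},\nonumber\\
f_5=\frac{\delta(4\kappa^4+59\kappa^3+455\kappa^2+1841\kappa+1841)}{3465}.
\end{gather}

Watson's lemma applies to (\ref{PhiPsi}) and to its derivatives in $x$. From (\ref{Tt})--(\ref{Tth}) we get the complete asymptotic expansion for $mr\to\infty$:
\begin{equation}
\begin{pmatrix}\Tren{t}\\ \Tren{r}\\ \Tren{\theta}\end{pmatrix}
\sim\frac{m^4}{32\pi^2}\sum_{n=3}^\infty(n-3)!\left(\frac{\alpha}{mr}\right)^{2n}
\begin{pmatrix}3f_n+(n-3)(2n-3)f_{n-1}\\ 3f_n-(n-3)f_{n-1}\\ (1-n)\left\{3f_n-(n-3)f_{n-1}\right\}\end{pmatrix}.
\label{series}
\end{equation}
The first three orders are
\begin{align}
\Tren{t}=\frac{1-\alpha^2}{\pi^2m^2r^6}\bigg\{&\frac{4+25\alpha^2+25\alpha^4}{3360}+\frac{3+55\alpha^2+286\alpha^4+286\alpha^6}{10080\,m^2r^2}\nonumber\\
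&+\frac{36+993\alpha^2+9485\alpha^4+41363(\alpha^6+\alpha^8)}{166320\,m^4r^4}+\dots\bigg\},\label{Ttexp}\\
\Tren{r}=\frac{1-\alpha^2}{\pi^2m^2r^6}\bigg\{&\frac{4+25\alpha^2+25\alpha^4}{3360}+\frac{3+31\alpha^2+136\alpha^4+136\alpha^6}{10080\,m^2r^2}\nonumber\\
&+\frac{36+465\alpha^2+3325\alpha^4+13027(\alpha^6+\alpha^8)}{166320\,m^4r^4}+\dots\bigg\}.\label{Trexp}
\end{align}
The leading term reproduces (\ref{leading}), which was found by varying the general curvature invariant $[a_3]$. This is an independent check of both calculations. The equality $\Tren{t}=\Tren{r}$ is due to the factor $n-3$ in (\ref{series}), and fails at every higher order.

No term of (\ref{fn}) is negative, and $b_{n1}=(n-1)!\,(n-2)!$, so $f_n\ge(n-2)!\,f_2$. The series for $\Tren{t}$ therefore diverges for every $r$ and every $\alpha<1$. Moreover, as $\alpha\to1$ the ratio of the second term of (\ref{Ttexp}) to the first tends to $35/(9m^2r^2)$. The approximation (\ref{leading}) thus requires $mr\gg1$. The weaker condition $mr\gg\sqrt{1-\alpha^2}$, that the Compton length be small compared with the radius of curvature \cite{fpvector,fpback}, is not sufficient.

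\section{The stress tensor at short distances}

For $mr$ of order one or smaller we need another form of (\ref{PhiPsi}). We use the theorem of Hartman and Watson \cite{hartman}: for fixed $z>0$, $I_\nu(z)$ is a completely monotone function of $\nu^2$, that is, the Laplace transform of a positive measure. By (\ref{f}), $f/\kappa$ is then completely monotone in $\kappa$. It equals $1$ at $\kappa=1$, so
\begin{equation}
q(y)\equiv\kappa-f(y)\ge0 .
\label{qpos}
\end{equation}

The Mellin representation of the exponential gives
\begin{equation}
\Phi=\int_{\mathrm{Re}\,w=3/2}\frac{dw}{2\pi i}\,\Gamma(w-1)\tilde f(w)x^{1-w},\qquad
\Psi=\int_{\mathrm{Re}\,w=5/2}\frac{dw}{2\pi i}\,\Gamma(w-2)\tilde f(w)x^{2-w}.
\label{MB}
\end{equation}
To move the contours to the left we need $Z$ near $w=0,1,2$. With $\psi=\Gamma'/\Gamma$ we have
\begin{equation}
G_{1+\epsilon}=\lambda^\epsilon e^{\epsilon\beta+O(\epsilon^3)},\qquad
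\beta=2\psi(\nu+\tfrac12)-\ln\lambda=\int_0^\infty\frac{\sigma(\xi)\,d\xi}{\lambda+\xi},
\end{equation}
where $\sigma=1$ for $\xi<\frac14$ and $\sigma=2/(e^{2\pi\sqrt{\xi-1/4}}+1)$ for $\xi>\frac14$. This is the Binet-type formula $\psi(\nu+\frac12)=\ln\nu+2\int_0^\infty z\,dz/\{(z^2+\nu^2)(e^{2\pi z}+1)\}$. The moments of $\sigma$ of orders $0,1,2$ are $\frac13,\frac1{15},\frac8{315}$. Hence
\[
e_1(1+\epsilon)=\frac\epsilon3+O(\epsilon^3),\qquad e_2(1+\epsilon)=-\frac\epsilon{15}+\frac{\epsilon^2}{18}+O(\epsilon^3).
\]
The remainders of $\beta$ after one and two terms of its expansion in $1/\lambda$ produce the sums
\begin{equation}
S_j(\kappa)=\sum_{l\ge1}\frac{2l+1}{L}\int_0^\infty\frac{\xi^j\sigma(\xi)\,d\xi}{\kappa L+\xi},\qquad j=1,2 .
\end{equation}
These are positive and decreasing, and $0<S_j''(\kappa)\le2S_j(1)$ for $\kappa\ge1$. Since $\zeta(2)=1$, we also have $S_1(1)\le\frac1{15}$ and $S_2(1)\le\frac8{315}$.

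Using also $G_0=1/\lambda$ and $G_{2+\epsilon}=(\lambda-\epsilon-\epsilon^2)G_{1+\epsilon}$, the continuation (\ref{cont}) gives
\begin{align}
Z(\epsilon)&=\frac{\kappa\Gamma(\epsilon)}{\Gamma(2-\epsilon)}+\kappa^\epsilon\zeta(1-\epsilon)+O(\epsilon)=\frac\delta\epsilon+\delta(1-2\gamma)-\ln\kappa+O(\epsilon),\nonumber\\
Z(1+\epsilon)&=\frac{\kappa\Gamma(1+\epsilon)}{\Gamma(1-\epsilon)}+\kappa^{1+\epsilon}\zeta(-\epsilon)+\frac\epsilon3\kappa^\epsilon\zeta(1-\epsilon)-\epsilon S_1+O(\epsilon^2),\label{Zexp}\\
Z(2+\epsilon)&=-\frac{\epsilon\delta}3+\kappa^{2+\epsilon}\zeta(-1-\epsilon)-\frac{2\epsilon\kappa}9-\left(\frac\epsilon{15}-\frac{\epsilon^2}{18}\right)\kappa^\epsilon\zeta(1-\epsilon)+\epsilon S_2+O(\epsilon^2).\nonumber
\end{align}
Put $\ell=\ln x+2\gamma$. The residue of the first integrand of (\ref{MB}) at $w=1$ is $f_1\ln x-Z'(1)\equiv f_1\ell+C_1$. That of the second at $w=2$ is $f_2(\ln x+1)+Z'(2)\equiv f_2\ell+C_2$. We eliminate $\zeta'(0)$ and $\zeta'(-1)$ from (\ref{Zexp}) by the condition $Z\equiv0$ at $\kappa=1$, and find
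\begin{align}
C_1&=\frac{2\kappa+1}3\ln\kappa-\frac\delta3+\left\{S_1(\kappa)-\kappa S_1(1)\right\},\nonumber\\
C_2&=\frac{5\delta^2}{18}-f_2\ln\kappa+\left\{S_2(\kappa)-\kappa^2S_2(1)\right\}.
\label{C}
\end{align}

Now move the first contour to $\mathrm{Re}\,w=-\frac12$. On this line $\Gamma(w-1)z^{1-w}$ is the Mellin representation of $e^{-z}-1+z$. The function $\Psi$ follows by integrating (\ref{link}), the constant being $C_2$. For all $x>0$ we obtain
\begin{equation}
\Phi=\Phi_0-H,\qquad\Psi=\Psi_0+\int_0^xH\,dx',\qquad H=\int_0^\infty\frac{dy}{y^2}\left(e^{-xy}-1+xy\right)q(y),
\label{split}
\end{equation}
where, with $\chi=f_1\ell+C_1$,
\begin{align}
\Phi_0&=\chi+x\left\{\delta(\ell-2)+\ln\kappa\right\},\nonumber\\
\Psi_0&=f_2\ell+C_2-x(\chi-f_1)-\frac{x^2}2\left\{\delta\left(\ell-\tfrac52\right)+\ln\kappa\right\}.
\label{zero}
\end{align}
The contour integral shows that $\Theta^jH=O(x^{3/2})$ for every $j$. Therefore, as $r\to0$,
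\begin{equation}
\langle T_\mu^\nu\rangle_{ren}=\frac{(1-\alpha^2)\ln(mr)}{240\pi^2r^4}\,\mathrm{diag}\left(3-2\alpha^2,\,3+8\alpha^2,\,-3-8\alpha^2,\,-3-8\alpha^2\right)+O(r^{-4}).
\label{short}
\end{equation}
This has the logarithmic form familiar from massless fields \cite{mazzitelli}.

We also need the first order in $\delta$. At $\kappa=1$ we have $a=l$ and $\partial_\kappa a=L/(2l+1)$, so $\partial_\kappa Z=\sum_l\partial_a\{a(a+1)G_w\}_{a=l}$. The sum telescopes, because
\[
a(a+1)G_w=P(a+1)-P(a),\qquad P(a)=\frac{\Gamma(a+w)}{\Gamma(a+1-w)}\left(\frac{a^2}{2w+1}-\frac{w}{4w^2-1}\right).
\]
For $\mathrm{Re}\,w<0$ the derivative $P'(a)$ vanishes at infinity, and $\partial_\kappa Z=-P'(0)$. By the reflection formula for $\psi$,
\begin{equation}
\partial_\kappa\tilde f\,\big|_{\kappa=1}=-\frac{\pi\cot(\pi w)\,\Gamma(w+1)}{4w^2-1}.
\label{linear}
\end{equation}
The residues in (\ref{MB}) then give $\partial_\kappa C_1=\frac59$ and $\partial_\kappa C_2=-\frac{13}{225}$ at $\kappa=1$. The two braces in (\ref{C}) thus vanish at $\kappa=1$ with slopes $-\frac19$ and $-\frac{13}{225}$. The first is convex and not positive, and the second is concave. Hence, for all $\kappa\ge1$,
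\begin{equation}
-\frac{4\delta}9\le C_1-\frac{2\kappa+1}3\ln\kappa\le-\frac\delta3,\qquad C_2\le\frac{5\delta^2}{18}-f_2\ln\kappa-\frac{13\delta}{225}.
\label{Cbounds}
\end{equation}

\section{Energy conditions}

The energy density and the pressures are $\En=-\Tren{t}$, $p_r=\Tren{r}$ and $p=\Tren{\theta}$ (in \cite{fpvector}, $p_r$ is defined with the opposite sign). The null energy condition requires $\En+p_r\ge0$ and $\En+p\ge0$. The weak condition requires in addition $\En\ge0$, the strong one $\En+p_r+2p\ge0$, and the dominant one $\En\ge p_r$ and $\En\ge p$ \cite{visser}.

Far from the monopole, (\ref{series}) gives $\En<0$ and $\En+p<0$, in agreement with \cite{fpvector}. The radial null condition, which (\ref{leading}) saturates, is violated too:
\begin{equation}
\En+p_r=-\frac{\alpha^2(1-\alpha^2)(4+25\alpha^2+25\alpha^4)}{1680\pi^2m^4r^8}+O(r^{-10}).
\end{equation}
Close to the monopole, (\ref{short}) shows that $\En$ and $\En+p$ are positive, while
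\begin{equation}
\En+p_r=\frac{\alpha^2(1-\alpha^2)\ln(mr)}{24\pi^2r^4}+O(r^{-4})
\end{equation}
is negative. All four conditions therefore fail for small and for large $r$.

To study the region in between, we multiply $\frac12(\En+p_r)$, $\frac12(\En-p_r)$, $\frac12(\En+p_r+2p)$ and $\En-p$ by $32\pi^2\rho^4$. The results are
\begin{equation}
X_1=(1-\Theta^2)\Phi,\quad X_2=-3\Psi-\Theta(\Theta+1)\Phi,\quad X_3=3(\Theta-1)\Psi,\quad X_4=2X_1+X_2-X_3 .
\end{equation}
In the same units $\En=X_1+X_2$ and $\En+p=X_2+X_3$. If $X_1,X_2,X_3>0$, the null, weak and strong conditions hold strictly. If also $X_4>0$, so does the dominant one.

The decomposition (\ref{split}) gives $X_i=X_i^0+\cK_iH$, with
\begin{align}
X_1^0&=\chi-2\delta x,&\cK_1h&=(\Theta^2-1)h,\nonumber\\
X_2^0&=-3\Psi_0-f_1-x\left\{\delta(2\ell-1)+2\ln\kappa\right\},&\cK_2h&=(\Theta^2+\Theta)h-3\textstyle\int_0^xh,\nonumber\\
X_3^0&=3\left(f_2-x\Phi_0-\Psi_0\right),&\cK_3h&=3xh-3\textstyle\int_0^xh,\label{X0}\\
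X_4^0&=2X_1^0+X_2^0-X_3^0,&\cK_4h&=(3\Theta^2+\Theta-2-3x)h.\nonumber
\end{align}
Suppose that a function $h$ satisfies
\begin{equation}
0\le h\le\Theta h\le\Theta^2h
\label{cone}
\end{equation}
on $(0,x]$, with $x\le\frac23$. Then $h/x$ is nondecreasing, so $\int_0^xh\le xh/2$, and all four $\cK_ih$ are non-negative. The function $h=e^{-z}-1+z$, $z=xy$, satisfies (\ref{cone}), since
\begin{equation}
\Theta h=z(1-e^{-z}),\qquad\Theta h-h=1-(1+z)e^{-z},\qquad\Theta^2h-\Theta h=z^2e^{-z}.
\label{hz}
\end{equation}
Together with (\ref{qpos}) this proves that $X_i\ge X_i^0$ for $x\le\frac23$.

\subsection{Arbitrary deficit}

Take $x=1/(6\kappa)$. Then $\ell=\ell_0-\ln\kappa$, where $\ell_0=2\gamma-\ln6$ lies between $-0.638$ and $-0.637$. We use the elementary inequalities $\delta/\kappa\le2\delta/(\kappa+1)\le\ln\kappa\le\delta$. By (\ref{Cbounds}),
\begin{equation}
\chi\ge\frac\delta3\left(\ell_0-\frac43\right)+\frac{\kappa+2}3\ln\kappa\ge\frac\delta3\left(\ell_0+\frac23\right)+\frac\delta{3\kappa}>\frac{\delta}{3\kappa}=2\delta x .
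\label{chi}
\end{equation}
Thus $X_1^0>0$.

Next we bound the three parts of $\Psi_0$. From (\ref{Cbounds}), (\ref{chi}) and $f_2\ln\kappa\ge2\delta^2/15$ we get
\begin{align}
f_2\ell+C_2&\le\delta\left\{\frac{(2+\delta)\ell_0}{15}+\frac\delta{90}-\frac{13}{225}\right\}\le-0.142\,\delta-0.03\,\delta^2,\nonumber\\
-x(\chi-f_1)&\le\frac{\delta^2}{18\kappa^2},\\
-\frac{x^2}2\left\{\delta\left(\ell-\tfrac52\right)+\ln\kappa\right\}&\le\frac{\delta\,(3.138+\delta-1/\kappa)}{72\kappa^2}\le\frac{0.03\,\delta}\kappa=0.03\,\delta-\frac{0.03\,\delta^2}\kappa .\nonumber
\end{align}
In the last line we used $1/\kappa\ge1-\delta$. The terms in $\delta^2$ have a negative sum, because $0.03+0.03/\kappa>1/(18\kappa^2)$. Hence $\Psi_0\le-0.112\,\delta<-\delta/9$. Since $\ell<-\frac12$, this gives
\begin{equation}
X_2^0>-x\delta(2\ell+1)>0 .
\end{equation}
Finally, by (\ref{zero}) and (\ref{Cbounds}), $\Phi_0\le\chi\le\frac13(\kappa+2)\ln\kappa-\frac13\delta\le\frac13\delta(\kappa+1)=5f_2$. So $x\Phi_0<f_2$, and $X_3^0>0$.

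We conclude that \emph{for every $0<\alpha<1$ and every $m>0$, the null, weak and strong energy conditions hold strictly in an open shell containing the sphere}
\begin{equation}
r=\frac{\alpha^2}{\sqrt6\,m}.
\end{equation}

\subsection{Small deficit}

Now let $1-\alpha^2\le10^{-3}$, so that $\delta<0.0011$, and take $x=\frac25$, where $\ell=0.23814\ldots$. A dot will denote $\partial_\kappa$ at $\kappa=1$. We first bound $\dot X_i$ from below, and then control the higher orders in $\delta$.

The function $\dot H$ is given by the contour integral on $\mathrm{Re}\,w=-\frac12$ with the transform (\ref{linear}). The gamma functions decay factorially to the left, so we can close the contour there. The triple poles at $w=1-k$ give
\begin{equation}
\dot H=\sum_{k\ge2}h_k,\qquad h_k=\frac{x^kR_k}{2\,(k-2)!\,k!\,(2k-3)(2k-1)},\qquad R_k=(g_k-\ell)^2+\tilde g_k-\frac{\pi^2}3 .
\end{equation}
Here $g_k$ is the sum of the reciprocals of the numbers
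\[
1,\dots,k-2;\qquad1,\dots,k;\qquad k-\tfrac32;\qquad k-\tfrac12,
\]
and $\tilde g_k$ is the sum of the squares of these reciprocals. In particular $g_2=\frac{25}6$, $\tilde g_2=\frac{205}{36}$, $g_3=\frac{39}{10}$ and $\tilde g_3=\frac{2669}{900}$. With $d_k=2(g_k-\ell)/R_k$,
\begin{equation}
\Theta h_k=(k-d_k)h_k,\qquad\Theta^2h_k=\left(k^2-2kd_k+2/R_k\right)h_k .
\label{hk}
\end{equation}
For $x\le\frac25$ we have $g_k-\ell>3$ and $\tilde g_k-\pi^2/3>-1$, while $\tilde g_2>\pi^2/3$. Hence $R_k>0$, $d_2<\frac23$ and $d_k<\frac34$. By (\ref{hk}), each $h_k$ satisfies (\ref{cone}). Keeping only $h=h_2+h_3$ therefore gives a lower bound for every $\dot X_i$.

At $x=\frac25$ the elementary expressions (\ref{X0}) and (\ref{hk}) have the following values, to four decimals:
\begin{gather}
\left(\dot X_1^0,\dot X_2^0,\dot X_3^0,\dot X_4^0\right)=(-0.1651,\,-0.7867,\,0.1409,\,-1.2577),\nonumber\\
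\left(h,\Theta h,\Theta^2h\right)=(0.2425,\,0.3823,\,0.5859).
\end{gather}
Using $\int_0^xh\le xh/2$ in $\cK_2$, and $\cK_3h\ge0$, we obtain
\begin{equation}
\dot X_1>0.17,\qquad\dot X_2>0.035,\qquad\dot X_3>0.14,\qquad\dot X_4>0.10 .
\label{margins}
\end{equation}

It remains to estimate the error. Apart from a multiple of $\delta$, each $X_i^0$ is a linear combination of $f_2$, $C_1$, $C_2$ and $\ln\kappa$. The absolute values of the coefficients add up to less than $18$. These four functions vanish at $\kappa=1$. By (\ref{C}) and the bounds on $S_j$, their second derivatives are at most $1$ in absolute value on our interval. Thus
\begin{equation}
X_i^0\ge\delta\dot X_i^0-9\delta^2 .
\label{err1}
\end{equation}
For the terms $\cK_iH$, the complete monotonicity of $f/\kappa$ gives
\[
q\ge1-\frac f\kappa\ge\delta\,\dot q-\frac{\delta^2}2q_2,\qquad q_2=\partial_\kappa^2(f/\kappa)\big|_{\kappa=1}\ge0 .
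\]
For the function in (\ref{hz}) we have $\Theta^2h\le2\Theta h\le2z^{3/2}$, so $0\le\cK_ih\le7(xy)^{3/2}$. The integral that is needed is then the Mellin transform of $q_2$ at $w=-\frac12$, where $G_{-1/2}=(\lambda+\frac14)^{-1/2}(\lambda-\frac34)^{-1}$. For $\lambda\ge2$,
\[
\lambda^2\partial_\lambda^2G_{-1/2}\le\left(\frac34+\frac85+\frac{128}{25}\right)G_{-1/2}=7.47\,G_{-1/2},
\]
and therefore
\begin{equation}
\int_0^\infty\frac{q_2\,dy}{\sqrt y}\le7.47\,\Gamma(\tfrac32)\sum_{l\ge1}\frac2{L-\frac34}=7.47\cdot\frac{\sqrt\pi}2\cdot\frac83<18 .
\end{equation}
It follows that $\cK_iH\ge\delta\,\cK_i\dot H-63x^{3/2}\delta^2\ge\delta\,\cK_i\dot H-16\delta^2$. With (\ref{margins}) and (\ref{err1}),
\begin{equation}
X_i\ge\delta\left(\dot X_i-25\delta\right)>0,\qquad i=1,2,3,4 .
\end{equation}

We conclude that \emph{for $0<1-\alpha^2\le10^{-3}$ and every $m>0$, the null, weak, strong and dominant energy conditions all hold strictly in an open shell containing the sphere}
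\begin{equation}
r=\sqrt{\frac25}\;\frac\alpha m .
\end{equation}
For the value $1-\alpha^2=10^{-5}$ used in \cite{fpvector}, the radius of curvature $r/\sqrt{1-\alpha^2}$ on this sphere is about $200$ Compton lengths. Even so, (\ref{leading}) gives the wrong sign for the energy density there.

\subsection{Averaged null energy condition}

Consider a null geodesic with affine parameter $\tau$ and closest approach $\rho=b>0$. Along it $\rho^2=b^2+\tau^2$, and the averaged null energy is
\begin{equation}
\mathcal I(b)=\int_{-\infty}^\infty\frac{(\En+p_r)\tau^2+(\En+p)b^2}{\rho^2}\,d\tau .
\end{equation}
For large $b$ we insert (\ref{series}). For small $b$ we note that, by (\ref{series}) and (\ref{short}), the latter formula holds uniformly for all $r$ once $\ln(mr)$ is replaced by $\min\{\ln(mr),0\}$. The integrals are elementary, and give
\begin{equation}
\mathcal I=-\frac{45f_3}{512\pi m^2b^5}+O(b^{-7})\quad(b\to\infty),\qquad
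\mathcal I=\frac{9f_2-f_1}{64\pi b^3}\ln\frac1{mb}+O(b^{-3})\quad(b\to0).
\end{equation}
Since $9f_2-f_1=\delta(9\kappa+4)/15>0$, the averaged condition holds for rays that pass sufficiently close to the monopole. It fails for sufficiently distant ones.

\section{Backreaction and concluding remarks}

The exact tensor also determines the first order backreaction. Write $ds^2=-A\,dt^2+dr^2/B+r^2d\Omega^2$, and keep the classical source fixed as in \cite{fpback}. To first order the semiclassical Einstein equations are $\partial_r(rB)=\alpha^2-8\pi r^2\En$ and $\partial_r\ln(A/B)=8\pi r(\En+p_r)/\alpha^2$. By (\ref{Tt}) and (\ref{Tr}), the right side of the second is a total derivative. With $A/B\to1$ at infinity we get
\begin{equation}
B=\alpha^2-\frac{2M}r+\frac{8\pi}r\int_r^\infty r'^2\En\,dr',\qquad\ln\frac AB=-\frac{\alpha^2}{4\pi r^2}(\Theta+1)\Phi ,
\end{equation}
where $M$ is a constant of integration. At large distances
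\begin{equation}
\ln\frac AB=\frac{(1-\alpha^2)(4+25\alpha^2+25\alpha^4)}{1260\pi m^4r^6}+O(r^{-8}).
\end{equation}
The relation $A=B$ found for the vector field in \cite{fpback} is thus a property of the leading order in $1/m^2$ alone.

Another choice of the renormalized gravitational couplings would add to (\ref{Tt})--(\ref{Tth}) terms proportional to $r^0$, $r^{-2}$ and $r^{-4}$ \cite{birrell}. The logarithmic term (\ref{short}), and the signs that it implies near the monopole, are independent of that choice. The statements about intermediate and large distances refer to the prescription (\ref{def}). This is the prescription of \cite{fpvector,fpback}, and it gives the only tensor of the family that falls faster than $r^{-4}$.

We have not located the boundaries of the shells, nor decided whether the dominant condition can hold when the deficit is large. Our results concern the pointlike monopole, which is a model for a real one at the shells only if their radius is much larger than that of the core.

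\end{document}
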